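\documentclass[a4paper,11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\upshape(\roman*)}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{coro}[teo]{Corollary}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{question}[teo]{Question}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cF}{\mathcal F}
\newcommand{\wcF}{\widetilde{\mathcal F}}
\newcommand{\mt}{\widetilde M}

\title[Product covered flows in hyperbolic 3-manifolds]{Product covered flows
in hyperbolic 3-manifolds\\ \footnotesize Hausdorff orbit space does not imply
closed orbits}
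\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A flow on a closed hyperbolic 3-manifold is product covered if its lift to the
universal cover is conjugate to a translation flow of $\RR^3$. Frankel
conjectured that every such flow has a closed orbit. We give counterexamples on
surface bundles of every genus at least two, and on every closed orientable
hyperbolic 3-manifold carrying an Anosov flow with orientable foliations. Some
of them are minimal and generated by $C^1$ vector fields. Conversely, we show
that a minimal foliation tangent to a counterexample is the weak stable
foliation of an Anosov flow.
\end{abstract}

\maketitle

\section{Introduction}

This article is about closed orbits of flows which become trivial in the
universal cover. Throughout, $M$ is a closed oriented hyperbolic 3-manifold,
and a \emph{flow} is a continuous action of $\RR$ without fixed points. A flow
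on $M$ is \emph{product covered} if its lift to $\mt$ is conjugate to the
vertical flow of $\RR^2\times\RR$. This class was introduced by Calegari
\cite{CalQG}. The orbit space of the lifted flow is then a plane on which
$\pi_1(M)$ acts cocompactly, and closed orbits correspond to points with non
trivial stabilizer.

By the work of Schweitzer \cite{Schweitzer} and Kuperberg \cite{Kuperberg},
every closed 3-manifold has flows without closed orbits. Their plugs trap
orbits inside a ball, so the flows they produce are never product covered. On
the other hand, the main families of product covered flows on hyperbolic
manifolds do have closed orbits. This is classical for suspensions and for
Anosov and pseudo-Anosov flows. Quasigeodesic flows are product covered by
\cite{CalQG}, and Frankel \cite{Frankel} proved that they have closed orbits.
At the end of that paper he proposed that the topological condition alone is
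enough.

\begin{conj}[Frankel \cite{Frankel}]
Every product covered flow on a closed hyperbolic 3-manifold has a closed
orbit.
\end{conj}

A theorem of Fenley and Potrie \cite{FP} gives support to this statement,
although the conjecture is not discussed there. They consider the intersection
of two transverse foliations with Gromov hyperbolic leaves, and assume that its
leaf space in $\mt$ is Hausdorff. The Hausdorff property lets them push arcs
from a leaf to nearby leaves, and this leads to a dichotomy. Either the curves
of intersection are quasigeodesics in the leaves, and some of them are closed,
or they behave like horocycles, all landing at one ideal point of each leaf.
The second case is excluded, when $\pi_1(M)$ is not solvable, by playing the
two foliations against each other. This result is one of the inputs in their
classification of transitive partially hyperbolic diffeomorphisms \cite{FP2}.

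We follow this idea when there is only one invariant foliation or lamination.
The horocyclic case then survives, and it disproves the conjecture.

\begin{teo}\label{teo.fibered}
Let $\varphi$ be a pseudo-Anosov homeomorphism of a closed oriented surface
whose invariant foliations are orientable, and which fixes all of its
separatrices. Then the mapping torus of $\varphi$ carries a product covered
flow without closed orbits.
\end{teo}

These mapping tori are hyperbolic \cite{Thurston}. Every pseudo-Anosov
homeomorphism with orientable foliations has a power as in the statement, and
branched covers of linear maps of the torus give examples in every genus at
least two. The flows of Theorem \ref{teo.fibered} are close to satisfying the
hypothesis of Frankel's theorem: the projection to the base circle is non
decreasing along orbits, and a flow transverse to the fibers would be
quasigeodesic \cite{Zeghib}.

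A second family comes from Anosov flows. If the strong stable bundle of a
smooth Anosov flow is orientable, its \emph{horocycle flow} is the unit speed
flow along the strong stable leaves. It has no closed orbits.

\begin{teo}\label{teo.horo}
Let $\psi$ be an Anosov flow on $M$ with orientable strong stable bundle. After
a smooth time change of $\psi$, its horocycle flow is product covered. No time
change is needed if $\psi$ is $\RR$-covered.
\end{teo}

Horocyclic foliations are mentioned in \cite[\S 7]{FP} as examples with
Hausdorff leaf space, and the $\RR$-covered case of Theorem \ref{teo.horo} is
an easy verification of that remark. In general the Hausdorff property in $\mt$
depends on the periods of $\psi$. Proposition \ref{prop.periods} gives the
exact condition. Contact Anosov flows give the following consequence.

\begin{coro}\label{coro.C1}
There are closed hyperbolic 3-manifolds with a minimal product covered flow
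generated by a vector field which is $C^{1,\alpha}$ for all $\alpha<1$. Their
fundamental groups act freely, minimally and cocompactly on the plane.
\end{coro}

So the conjecture fails both for continuous flows, which is the setting of
\cite{Frankel}, and for $C^1$ flows, which is the setting of \cite{CalQG}. We
do not know whether it fails for $C^\infty$ flows.

Our last result is a converse to Theorem \ref{teo.horo}. A flow is
\emph{tangent} to a two dimensional foliation if every orbit lies in a leaf.

\begin{teo}\label{teo.converse}
Let $\cF$ be a minimal foliation of $M$ and let $\Phi$ be a product covered
flow tangent to $\cF$. Assume that no leaf of $\cF$ is a union of closed
orbits. Then $\cF$ is homeomorphic to the weak stable foliation of an Anosov
flow. If $\Phi$ has no closed orbits, then $\cF$ is also orientable.
\end{teo}

Theorems \ref{teo.horo} and \ref{teo.converse} together identify the minimal
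foliations inside which the conjecture fails.

\begin{coro}\label{coro.iff}
A minimal foliation of $M$ admits a tangent product covered flow without closed
orbits if and only if it is orientable and homeomorphic to the weak stable
foliation of an Anosov flow.
\end{coro}

The closest earlier results to Theorem \ref{teo.converse} assume either a
second transverse foliation \cite{FP}, or that the orbits are quasigeodesics in
their leaves \cite[\S 6]{BFP}. Neither is assumed here, and Theorem
\ref{teo.horo} shows that the quasigeodesic property cannot be recovered. For
flows which are transverse to a foliation, instead of tangent to it, the
existence of closed orbits was recently studied by Buckminster and Rosevear
\cite{BR}. Their aperiodic examples are built with plugs.

\subsection{Organization of the paper}
Background is collected in \S\ref{s.background}. Theorem \ref{teo.fibered} is
proved in \S\ref{s.fibered}, and Theorem \ref{teo.horo} and Corollary
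\ref{coro.C1} in \S\ref{s.horo}. These two sections are independent of each
other and of what follows. The proof of Theorem \ref{teo.converse} has three
steps.

\smallskip
$-$ {\bf Pushing} $-$ The orbits in a leaf are linearly ordered, and the order
can be pushed to nearby leaves. This produces many rays which are bounded below
in the order (\S\ref{s.pushing}).

$-$ {\bf A point at infinity} $-$ These rays force one end of the line of
orbits to converge to a single ideal point, which varies continuously with the
leaf (\S\ref{s.point}).

$-$ {\bf The Anosov flow} $-$ The flow along geodesics towards this point is
expansive (\S\ref{s.anosov}).
\smallskip

The scheme is that of \cite[\S\S 4, 5, 8]{FP}. There, arcs are pushed inside
the leaves of the second foliation, which is not available to us, so we push
only the order. Markers and their density come from Thurston and
Calegari--Dunfield \cite{CD}, and the last step is an argument of Calegari
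\cite[Theorem 5.5.8]{CalProm}. We prove the versions that we need. Some
questions are stated in \S\ref{s.questions}.

\section{Flows and foliations}\label{s.background}

We write $\Gamma=\pi_1(M)$, and $d$ for the distance in $\mt$. A flow on $M$
and its lift to $\mt$ are denoted by the same letter.

\subsection{Product covered flows}

\begin{lema}\label{lem.proper}
A flow $\Phi$ on $M$ is product covered if and only if its lift is a proper
action, that is, a sequence $s_n$ is bounded whenever there are points $p_n$
such that $p_n$ and $\Phi_{s_n}(p_n)$ stay in a compact subset of $\mt$. In
that case $d(p,\Phi_s(p))\to\infty$ as $|s|\to\infty$, uniformly in $p\in\mt$.
\end{lema}

\begin{proof}
The vertical flow is proper. A proper action of $\RR$ is free and has Hausdorff
orbit space, and such an action on $\RR^3$ is conjugate to a translation flow
by a theorem of Montgomery and Zippin \cite{MZ} (see also
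\cite[\S 3]{Frankel}). The last assertion follows from properness because
$\Gamma$ acts cocompactly and commutes with $\Phi$.
\end{proof}

\subsection{Minimal foliations}\label{ss.fol}
Let $\cF$ be a minimal foliation of $M$ and $\wcF$ its lift to $\mt$. Our
statements are invariant under homeomorphisms, so by \cite{CalSmooth} we may
assume that the leaves are smooth and tangent to a continuous plane field. We
use three standard facts, see \cite[Chapters 4 and 7]{CalBook}.

\begin{enumerate}[label=(F\arabic*)]
\item (Novikov) The leaves of $\wcF$ are properly embedded planes, and a
transversal meets each of them at most once. Hence two points of one leaf which
are close in $\mt$ are close in that leaf, uniformly.
\item (Candel) There is a leafwise metric, varying continuously in $M$, for
which every leaf $L$ of $\wcF$ is isometric to $\HH^2$. We denote its circle at
infinity by $S^1(L)$.
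\item Some leaf of $\wcF$ has non trivial stabilizer in $\Gamma$
\cite[Lemma 7.21]{CalBook}. A non trivial element which preserves a leaf and
its orientation acts on it as a hyperbolic isometry, since its displacement is
bounded below.
\end{enumerate}

As $\mt$ is simply connected, the leaves of $\wcF$ can be oriented
continuously. Let $\Gamma^+$ be the subgroup of $\Gamma$, of index at most two,
which preserves such an orientation. It also preserves the transverse
orientation. The foliation induced on the connected finite cover $\mt/\Gamma^+$
is again minimal.

A \emph{frame} is an orientation preserving isometry $j$ from $\HH^2$ onto a
leaf of $\wcF$. Frames converge if they converge uniformly on compact sets as
maps into $\mt$. With this topology they form the unit tangent bundle of
$\wcF$. By (F1), if $j_n\to j$ and $j_n(b_n)\to j(b)$, then $b_n\to b$. We use
frames to compare nearby leaves and their circles at infinity.

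\subsection{Anosov flows}
Let $\psi$ be an Anosov flow on $M$, with weak stable foliation $\cF^s$.
Property (F1) holds for $\cF^s$. The orbit space of $\psi$ in $\mt$ is a plane
\cite{Barbot,FenleyAnosov}. The stabilizer of a leaf of $\wcF^s$ is trivial or
infinite cyclic, and in the second case it preserves exactly one orbit in the
leaf. Two distinct leaves are \emph{non separated} if they are limits of one
sequence of leaves, and $\psi$ is \emph{$\RR$-covered} if there are no such
pairs.

\begin{teo}[Fenley \cite{FenleyBranching}]\label{teo.branching}
Any two non separated leaves of $\wcF^s$ are preserved by a common non trivial
deck transformation. Up to deck transformations, only finitely many leaves are
non separated from another leaf.
\end{teo}

Recall that a flow is \emph{expansive} if two orbits which stay sufficiently
close for all time, after a reparametrization, differ by a small shift along
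the flow. We will recognize Anosov flows by the following result. Its first
part is \cite[Theorem 5.9]{BFP}, which rests on \cite{IM,Paternain}, and its
second part is due to Shannon \cite{Shannon}.

\begin{teo}\label{teo.expansive}
An expansive flow on a closed 3-manifold, generated by a continuous non
singular vector field and tangent to a foliation, is a topological Anosov flow.
If its weak stable foliation is minimal, it is orbit equivalent to a smooth
Anosov flow.
\end{teo}

\section{Sending the last closed orbits to infinity}\label{s.fibered}

Here we prove Theorem \ref{teo.fibered}. Let us first describe the idea. The
flow along the stable foliation inside each fiber is horocyclic, but it stops
at the singular orbits of the suspension. Adding a vertical component there
creates closed orbits of non zero index, which no local modification can
remove. We open the singular leaves and carry this index to infinity along one
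cusp. At depth $x$ in the cusp this requires a vertical speed of order $1/x$
only, so the result is still continuous.

\subsection{Opening the singular leaves}
Let $\varphi:S\to S$ be as in the theorem, with dilatation $\mu>1$. The surface
$S$ has a translation structure, with local coordinates $(x,y)$, in which
$\varphi$ has derivative $\mathrm{diag}(\mu^{-1},\mu)$. Near a singularity,
$x+iy=z^k$ for some $k\geq2$, and there are $2k$ horizontal separatrices. There
are no closed horizontal leaves and no horizontal saddle connections.

We perform the usual Denjoy splitting. Cut $S$ along the horizontal
separatrices, and insert at each singularity a copy of the ideal polygon
\[
Q=\{z\in\CC \ : \ |\mathrm{Im}\, z^k|\leq1\},
\]
on which we also write $x+iy=z^k$. The polygon has $2k$ arms, each a half
strip, and each separatrix is replaced by one arm. We call the components of
the level sets of $x$ in $Q$ \emph{rungs}. In a flow box of $S$, the operation
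replaces countably many points of a vertical transversal by intervals of
summable lengths. We obtain a closed surface $\Sigma$ with the following
properties.

\begin{enumerate}[label=(\alph*)]
\item Collapsing the rungs gives a homotopy equivalence $\Sigma\to S$. The
surface $\Sigma$ has an oriented horizontal foliation, given in each polygon by
the level sets of $y$, and singular only at the centers of the polygons. Away
from the centers, the pull back of $x$ is the leafwise coordinate of a family
of foliation charts.
\item The complement $\lambda$ of the interiors of the polygons is a compact
lamination without closed leaves.
\item The diameter in $\Sigma$ of a rung tends to $0$ as $|x|\to\infty$ in $Q$.
\item The map $\varphi$ lifts to a homeomorphism $f$ of $\Sigma$. It preserves
$\lambda$ and each arm of each polygon, and it is given on the polygons by
$f(x,y)=(\mu^{-1}x,y)$.
\end{enumerate}

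The hypothesis on separatrices is used in (d). By (a) and (d), the mapping
torus of $\varphi$ is homeomorphic to
\[
M=\Sigma\times\RR\,/\,(p,t)\sim(f(p),t-1).
\]
On $\mt=\widetilde\Sigma\times\RR$ we have two continuous functions: the height
$t$, and a primitive $u:\widetilde\Sigma\to\RR$ of $dx$.

Let $H$ be the local flow which keeps $t$ constant and moves along horizontal
leaves with $du/ds=\mu^t$. It descends to $M$, because $f$ multiplies $dx$ by
$\mu^{-1}$. It is defined and continuous outside the suspensions of the
centers, and it is complete on the suspension $\Lambda\subset M$ of $\lambda$.

On the suspension of a polygon $Q$ we replace the coordinates $(p,t)$ by
$(q,t)$, where $q$ is the point in the same arm as $p$ with
\[
x(q)=\mu^{-t}x(p),\qquad y(q)=y(p).
\]
This identifies the suspension with $Q\times\RR/\ZZ$. In these coordinates $H$
is generated by $\partial_x$, and on each lift to $\mt$ we have
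$u=\mu^t x(q)+\mathrm{const}$. So if $W$ is a vector field and $a$ is a
function on $Q$, then along the orbits of $W+a\,\partial_t$,
\begin{equation}\label{eq.speed}
\frac{du}{ds}=\mu^t\big(dx(W)+a\,x\log\mu\big).
\end{equation}

\subsection{The flow in a polygon}
Let $D=\{|z^k|\leq 3/4\}\subset Q$. Let $B$ be one component of
$\{|y|\leq1/2\}\setminus\mathrm{int}\,D$ on which $x>0$, and put $N=D\cup B$.

\begin{lema}\label{lem.field}
There are a smooth, complete, nowhere vanishing vector field $W$ on $Q$ and a
smooth bounded function $a\geq0$ on $Q$ such that:
\begin{enumerate}
\item $W=\partial_x$ and $a=0$ outside $N$;
\item $dx(W)+a\,x\log\mu=1$ outside $D$;
\item on $B$ we have $|dx(W)|\leq1$ and $a\leq 2/(x\log\mu)$, and $W$ is
tangent to the two horizontal sides of $B$.
\end{enumerate}
\end{lema}

\begin{proof}
Choose a smooth function $\theta(y)$ equal to $0$ for $y\leq-1/4$ and to
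$2\pi(k-1)$ for $y\geq1/4$. Define $W$ and $a$ outside $N$ by (i), and on $B$
by
\[
W=\cos\theta(y)\,\partial_x+\sin\theta(y)\,\partial_y,
\qquad a=\frac{1-\cos\theta(y)}{x\log\mu}.
\]
These are smooth on $Q\setminus\mathrm{int}\,D$ and satisfy (ii) and (iii).

In the coordinate $z$ the field $\partial_x$ is $1/(kz^{k-1})$, which has
degree $1-k$ along $\partial D$. On $B$ the field $W$ is $e^{i\theta}$ times
this one. The circle $\partial D$, run counterclockwise, crosses $B$ once, with
$y$ increasing. So the degree of $W$ along $\partial D$ is $(1-k)+(k-1)=0$, and
$W$ extends smoothly over $D$ without zeros. Extend $a$ over $D$ as a smooth
non negative function. The field $W$ is complete, because it is tangent to
$\partial Q$, the function $x$ is proper on $Q$, and $dx(W)$ is bounded.
\end{proof}

Define $\Phi$ to be $H$ on $\Lambda$, and the flow of $W+a\,\partial_t$ on the
suspension of each polygon. The two definitions agree on the boundary leaves,
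so $\Phi$ is an action of $\RR$ on $M$.

\begin{lema}\label{lem.continuous}
The action $\Phi$ is continuous.
\end{lema}

\begin{proof}
This is clear on the open invariant set $M\setminus\Lambda$. Let
$m_n\to m\in\Lambda$ and fix $T>0$. For large $n$ the points $H_s(m_n)$ are
defined for $0\leq s\leq T$, and they converge uniformly to
$H_s(m)=\Phi_s(m)$. We show that the distance between $\Phi_s(m_n)$ and
$H_s(m_n)$ tends to $0$ uniformly on $[0,T]$. Negative times are handled in the
same way.

The two orbits coincide until they first meet one of the finitely many sets
$N\times\RR/\ZZ$. So we may assume that this happens within time $T$ for every
$n$, always in the same polygon, at a point $(q_n,t_n)$ with $t_n\in[0,1]$.
These points approach $\Lambda$. For each $R$ the set
$(N\cap\{x\leq R\})\times\RR/\ZZ$ is compact and disjoint from $\Lambda$. Hence
$x(q_n)\to\infty$, and $q_n\in B$ for large $n$.

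By Lemma \ref{lem.field}(iii), during the remaining time the $\Phi$-orbit stays
in the part of $B$ where $x\geq x(q_n)-T$, and its height changes by $o(1)$.
The height of the $H$-orbit is constant. Both orbits satisfy $du/ds=\mu^t$, by
\eqref{eq.speed} and Lemma \ref{lem.field}(ii), so their values of $u$ differ
by $o(1)$. In the original coordinates $(p,t)$, one therefore goes from
$H_s(m_n)$ to $\Phi_s(m_n)$ by changing $t$ by $o(1)$, moving by $o(1)$ along a
horizontal leaf, and moving along a rung whose $x$ coordinate tends to
infinity. The lemma follows from (a) and (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo.fibered}]
By (b), the flow $\Phi$ has no fixed points or closed orbits in $\Lambda$. Any
other orbit projects to an orbit of $W$ in the interior of a polygon. This
interior is a plane and $W$ has no zeros, so $W$ has no stationary or closed
orbits. Hence $\Phi$ has no fixed points and no closed orbits.

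By the Poincar\'e--Bendixson argument, an orbit of $W$ crosses each flow box at
most once. Covering $D$ by finitely many flow boxes, we find $T_0$ such that
each orbit of $W$ spends total time at most $T_0$ in $D$. Thus along every
orbit of $\Phi$ in $\mt$ the height $t$ is non decreasing, and $du/ds=\mu^t$
outside a set of times of measure at most $T_0$. At the exceptional times
\eqref{eq.speed} gives $|du/ds|\leq C\mu^t$ for a uniform constant $C$.

Consider an orbit segment of duration $s$ with both endpoints in a given
compact subset of $\mt$, on which $|t|\leq R$ and $|u|\leq R$. Since $t$ is
monotone, $|t|\leq R$ along the whole segment. Therefore
\[
2R\ \geq\ \mu^{-R}(s-T_0)-C\mu^{R}\,T_0 .
\]
This bounds $s$, and $\Phi$ is product covered by Lemma \ref{lem.proper}.
\end{proof}

\section{Horocycle flows}\label{s.horo}

In this section $\psi$ is a smooth Anosov flow on $M$ with orientable strong
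stable bundle, and $h$ is its horocycle flow. Since $M$ is oriented, the strong
unstable bundle is orientable too.

If $g\in\Gamma\setminus\{\mathrm{id}\}$ preserves a leaf $L$ of $\wcF^s$,
define $T_L(g)$ by $gx=\psi_{T_L(g)}(x)$, for $x$ on the $g$-invariant orbit of
$L$. This is a non zero integer multiple of the period of the corresponding
closed orbit.

\begin{prop}\label{prop.periods}
The flow $h$ is product covered if and only if $T_L(g)\neq T_{L'}(g)$ for every
pair $L,L'$ of non separated leaves of $\wcF^s$ and every non trivial $g$
preserving both.
\end{prop}

\begin{proof}
If $p$ and $q$ lie in one leaf of $\wcF^s$, there is a unique $(s,t)$ with
$q=h_s\psi_t(p)$. Put $\beta(p,q)=t$. Then $\beta$ is an additive cocycle, and
$\beta(\psi_a p,\psi_b q)=\beta(p,q)-a+b$.

We claim that $(s,t)$ is a continuous function on the set of such pairs, with
the topology induced from $\mt\times\mt$. Indeed, let $(p_n,q_n)\to(p,q)$ in
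this set. Both $h_s\psi_t(p_n)$ and $q_n$ converge to $q$, and they lie in one
leaf. By (F1) they are close in that leaf, and the claim follows.

Now let $L,L'$ be non separated and preserved by $g\neq\mathrm{id}$, and write
$T=T_L(g)$ and $T'=T_{L'}(g)$. Take $x\in L$ and $y\in L'$ on the $g$-invariant
orbits, and let $\sigma,\sigma'$ be their strong unstable leaves. The leaves of
$\wcF^s$ meeting $\sigma$ form a line $I$, on which $g$ acts with the single
fixed point $L$. Let $J\subset I$ be the set of those which also meet
$\sigma'$. It is open and $g$-invariant. It is connected, because a leaf
separating two leaves which meet $\sigma'$ also meets $\sigma'$. It accumulates
on $L$ and does not contain $L$. So $J$ is a component of $I\setminus\{L\}$.

For $F\in J$ put $x_F=F\cap\sigma$, $y_F=F\cap\sigma'$ and
$b(F)=\beta(x_F,y_F)$. The function $b$ is continuous. As $F\to L$ we have
$x_F\to x$ and $y_F\to y$. From $g\sigma=\psi_T(\sigma)$ and
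$g\sigma'=\psi_{T'}(\sigma')$ we get $gx_F=\psi_T(x_{gF})$ and
$gy_F=\psi_{T'}(y_{gF})$. Hence
\begin{equation}\label{eq.b}
b(gF)=b(F)+T-T'.
\end{equation}

If $T=T'$, then $b$ has a constant value $b_0$ along a $g$-orbit in $J$. So a
sequence of orbits of $h$ accumulates on both $\psi_{b_0}(x)\in L$ and
$y\in L'$, and the orbit space of $h$ is not Hausdorff. If $T\neq T'$, then
\eqref{eq.b} and compactness of $J/\langle g\rangle$ give $|b(F)|\to\infty$ as
$F\to L$.

Assume now that the condition in the statement holds. Let $p_n\to p$ and
$q_n=h_{s_n}(p_n)\to q$. If $p$ and $q$ lie in one leaf, then $s_n$ converges
by the claim. Otherwise their leaves $L,L'$ are non separated, and Theorem
\ref{teo.branching} lets us use the notation above. The leaf $F_n$ of $p_n$
belongs to $J$ for large $n$ and tends to $L$. Since $\beta(p_n,q_n)=0$,
\[
b(F_n)=\beta(x_{F_n},p_n)+\beta(q_n,y_{F_n})\longrightarrow
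\beta(x,p)+\beta(q,y).
\]
This contradicts $|b(F_n)|\to\infty$. So the lifted flow is proper, and Lemma
\ref{lem.proper} applies.
\end{proof}

To adjust the two periods independently we use that $M$ is hyperbolic.

\begin{lema}\label{lem.distinct}
Two non separated leaves of $\wcF^s$ project to different leaves of $\cF^s$.
\end{lema}

\begin{proof}
Suppose that $L$ and $L'=\gamma L$ are non separated, and let
$g\neq\mathrm{id}$ preserve both. Then $g$ and $\gamma^{-1}g\gamma$ lie in the
cyclic stabilizer of $L$, so they have the same axis in $\HH^3$. Thus $\gamma$
preserves this axis. The stabilizer of the axis in $\Gamma$ is infinite cyclic,
so $\gamma^mL=L$ for some $m\geq1$.

In the orbit space of $\psi$, the weak stable leaves form an oriented and
transversely oriented foliation of a plane, and $\gamma$ preserves both
orientations. Consider the leaves which tend to $L$ from the side on which they
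also tend to $L'$, and let $X$ be the set of all their limits. The set $X$ is
linearly ordered by the orientation of the approaching leaves. It is determined
by any one of its elements and the side, so $\gamma$ preserves $X$ and its
order. A periodic point of an order preserving bijection is fixed. Hence
$L'=L$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo.horo}]
If $\psi$ is $\RR$-covered, the condition of Proposition \ref{prop.periods} is
empty. In general, by Theorem \ref{teo.branching}, the projections of the non
separated leaves contain finitely many closed orbits. Choose a smooth time
change which makes their periods linearly independent over $\mathbb Q$. The new
flow is Anosov, has the same weak stable foliation, and its strong stable
bundle is still orientable. By Lemma \ref{lem.distinct}, $T_L(g)$ and
$T_{L'}(g)$ are non zero integer multiples of the periods of two different
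orbits in this collection. So they differ, and Proposition \ref{prop.periods}
concludes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro.C1}]
Foulon and Hasselblatt \cite{FH} constructed smooth contact Anosov flows on
closed hyperbolic 3-manifolds. Pass to a finite cover on which the invariant
bundles are orientable. Contact Anosov flows are $\RR$-covered
\cite{BarbotContact}, so the horocycle flow is product covered. The flow
preserves a smooth volume, so its weak stable bundle is $C^{1,\alpha}$ for all
$\alpha<1$ \cite{HK}. The strong stable bundle is the intersection of this
bundle with the contact plane, and has the same regularity. Finally, the Anosov
flow is transitive and is not a suspension, so every strong stable leaf is
dense \cite{Plante}. The action in the statement is the action on the orbit
space of the horocycle flow.
\end{proof}

\section{Pushing along markers}\label{s.pushing}

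From now on $\cF$ and $\Phi$ are as in Theorem \ref{teo.converse}, and we use
the notation of \S\ref{ss.fol}. The goal of this section is to find, in every
leaf, a dense set of directions in which the position of the orbits is
controlled.

\subsection{The order on a leaf}
The restriction of $\Phi$ to a leaf $L$ of $\wcF$ is a proper flow on a plane,
so it is conjugate to a translation flow, and its orbit space is a line. For
$p,q\in L$ write $p\prec q$ if $q$ lies to the left of the orbit of $p$. This
is the linear order on the line of orbits. It is preserved by $\Gamma^+$ and
reversed by $\Gamma\setminus\Gamma^+$. For subsets, $K\prec K'$ means that
$p\prec q$ for all $p\in K$ and $q\in K'$.

\begin{lema}[Pushing the order]\label{lem.push}
Let $j_n\to j$ be frames, and let $K,K'\subset\HH^2$ be compact sets with
$j(K)\prec j(K')$. Then $j_n(K)\prec j_n(K')$ for all large $n$.
\end{lema}

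\begin{proof}
It is enough to consider $a_n\to a$ and $b_n\to b$ with $j(a)\prec j(b)$, and
to show that $j_n(a_n)\prec j_n(b_n)$ for large $n$. The curves
$c_n(s)=j_n^{-1}\Phi_s j_n(a_n)$ converge to $c(s)=j^{-1}\Phi_s j(a)$ uniformly
on compact sets of times. By Lemma \ref{lem.proper}, $c_n(s)$ tends to infinity
as $|s|\to\infty$, uniformly in $n$. So $c_n\to c$ uniformly, as Jordan curves
in the one point compactification of $\HH^2$. Fix a point $b'$ to the right of
$c$. In the sphere minus $b'$, the winding number of $c_n$ around $b_n$ is
eventually equal to that of $c$ around $b$. This number is non zero and its
sign determines the side, so $b_n$ lies to the left of $c_n$.
\end{proof}

\subsection{Markers}
Let $g\in\Gamma^+\setminus\{\mathrm{id}\}$ preserve a leaf $A$, and let
$x\in A$.

\begin{defi}
The pair $(A,g)$ \emph{carries a marker} if there are arbitrarily short non
degenerate compact transversals $\sigma$, with an endpoint at $x$, such that
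every leaf meeting $\sigma$ also meets $g\sigma$.
\end{defi}

Take a coordinate $v$ on the leaf space near $A$, with $A$ at $v=0$. Then $g$
is a germ of increasing homeomorphism fixing $0$, and the definition says that
$|g(v)|\geq|v|$ for some arbitrarily small $v\neq0$. In particular it does not
depend on $x$. If it fails, then $|g(v)|<|v|$ for all small $v\neq 0$. This
proves:

\begin{lema}\label{lem.germ}
If $(A,g)$ does not carry a marker, then $(A,g^{-1})$ does. Moreover, in that
case there is a transversal $\tau$, with $x$ in its interior, such that $A$ is
the only leaf meeting $g^n\tau$ for infinitely many $n\geq0$.
\end{lema}

Suppose that $(A,g)$ carries a marker. Fix a path $\delta:[0,1]\to A$ from $x$
to $gx$. The concatenation $\hat\delta$ of the paths $g^n\delta$, $n\in\ZZ$, is
a quasigeodesic of $A$ by (F3). Let $\sigma$ be a short transversal as in the
definition. By holonomy, $\delta$ lifts to a continuous family of leafwise
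paths $\delta_z$, $z\in\sigma$, going from $z$ to $g\sigma$. The leaf of $z$
meets $g^n\sigma$ for every $n\geq0$, in a single point $z_n$. We define a ray
$r_z:[0,\infty)\to\mt$ in this leaf by following $g^n\delta_{g^{-n}z_n}$ during
the time interval $[n,n+1]$.

As $\sigma$ gets shorter, the rays $r_z$ get uniformly close to $\hat\delta$.
Moreover their subpaths of any fixed duration, read in suitable frames, get
uniformly close to subpaths of $\hat\delta$. By the local to global principle
for quasigeodesics \cite[Chapitre 3]{CDP}, the $r_z$ are uniform quasigeodesics
in their leaves when $\sigma$ is short enough. We always assume this. The ray
$r_z$ depends continuously on $z$ on compact sets of times. So, read in
convergent frames, it depends continuously on $z$ as a path in the closed disk
$\HH^2\cup\partial\HH^2$.

A \emph{marker ray} is a ray $\gamma r_z$ with $\gamma\in\Gamma^+$ and $z$ in
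the interior of $\sigma$. The next lemma is a version of the leaf pocket
theorem of \cite{CD}. It holds for any choice of $A,g,x,\delta,\sigma$ as
above.

\begin{lema}\label{lem.dense}
For every leaf $L$, the ideal endpoints of the marker rays in $L$ are dense in
$S^1(L)$.
\end{lema}

\begin{proof}
By minimality and compactness, there is a constant $K$ such that every point of
$L$ is within leafwise distance $K$ of the starting point of a marker ray.

Since $L$ meets each transversal at most once, the marker rays $\gamma r_z$ in
$L$ with $\gamma$ in a given coset of $\Gamma^+/\langle g\rangle$ are nested.
If there are any, their union is a quasigeodesic ray or line. These unions have
countably many ideal points in total. It is enough to approximate any other
point $\eta\in S^1(L)$.

Take marker rays $r_i$ in $L$ whose starting points converge to $\eta$. The
translates $\gamma\hat\delta$, indexed by $\Gamma^+/\langle g\rangle$, form a
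locally finite family in $\mt$, and $\gamma r_z$ stays at uniformly bounded
distance from $\gamma\hat\delta$. If infinitely many $r_i$ met a fixed compact
set, infinitely many would come from one coset, and $\eta$ would be an ideal
point of their union. So the $r_i$ leave every compact set. As they are uniform
quasigeodesics, their ideal endpoints converge to $\eta$.
\end{proof}

\begin{lema}\label{lem.increasing}
The orientation of $\wcF$ and the data $A,g,x,\delta,\sigma$ can be chosen so
that every marker ray $r$ satisfies $r(0)\prec r([1,\infty))$.
\end{lema}

\begin{proof}
By (F3) and Lemma \ref{lem.germ}, some pair $(A,g)$ carries a marker. If $g$
preserved every orbit in $A$, the projection of $A$ would be a union of closed
orbits. So there is $x\in A$ such that $gx$ is not on the orbit of $x$. Orient
$\wcF$ so that $x\prec gx$, and choose $\delta$ in the closed strip between the
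orbits of $x$ and $gx$. Then $x\prec g\delta([0,1])$.

By Lemma \ref{lem.push}, if $\sigma$ is short enough then $z\prec r_z([1,2])$
for all $z\in\sigma$. Applying this to the points $g^{-n}z_n\in\sigma$ gives
\[
r_z(n)\prec r_z([n+1,n+2])\qquad\text{for all } n\geq0.
\]
The lemma follows by transitivity of the order.
\end{proof}

\section{A point at infinity in each leaf}\label{s.point}

Keep the choices of Lemma \ref{lem.increasing}. For $w$ in a leaf $L$, let
$L^-(w)=\{p\in L: p\prec w\}$. This set is connected and unbounded. The main
result of this section is the following.

\begin{prop}\label{prop.point}
For each leaf $L$ of $\wcF$ there is exactly one point $\xi_L\in S^1(L)$ on
which all the sets $L^-(w)$ accumulate. The point $\xi_L$ is
$\Gamma$-equivariant and varies continuously with $L$, in the sense that
$j^{-1}(\xi_{j(\HH^2)})$ is a continuous function of the frame $j$. If $\Phi$
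has no closed orbits, then $\Gamma^+=\Gamma$.
\end{prop}

A \emph{barrier} in $L$ is a path made of two marker rays with distinct ideal
endpoints, together with the geodesic segment joining their starting points. By
Lemma \ref{lem.dense}, any two points of $S^1(L)$ are separated by the
endpoints of some barrier.

\begin{lema}\label{lem.barrier}
Let $c$ be a barrier in $L$ and let $j$ be a frame onto $L$. Then there is
$a\in\HH^2$ with $j(a)\prec c$. If $j_n\to j$, then for large $n$ the leaf
$j_n(\HH^2)$ contains a barrier $c_n$ with $j_n(a)\prec c_n$, and
$j_n^{-1}c_n\to j^{-1}c$ uniformly in the closed disk.
\end{lema}

\begin{proof}
Let $r,r'$ be the two rays, and let $c^0$ be the compact part of $c$ formed by
the geodesic segment, $r([0,1])$ and $r'([0,1])$. The orbit space of $L$ is a
line, so there is $a$ with $j(a)\prec c^0$. Lemma \ref{lem.increasing} gives
$j(a)\prec c$.

The rays start at interior points of two transversals. For large $n$ the leaf
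$j_n(\HH^2)$ meets the interiors of both, and this defines $c_n$. Convergence
follows from the continuous dependence of marker rays. Lemma \ref{lem.push},
applied to a compact neighborhood of $j^{-1}c^0$, gives $j_n(a)\prec c_n^0$ for
large $n$. Then $j_n(a)\prec c_n$ by Lemma \ref{lem.increasing} again.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.point}]
The accumulation sets of the $L^-(w)$ in $S^1(L)$ are compact, non empty and
nested, so they have a common point. Suppose that they have two, and take a
barrier $c$ separating them. By Lemma \ref{lem.barrier} there is $w\prec c$.
The connected set $L^-(w)$ is disjoint from $c$ and accumulates on both points,
which is impossible. This defines $\xi_L$, which is clearly
$\Gamma^+$-equivariant.

Next we prove continuity. Let $j_n\to j$ be frames onto leaves $L_n$ and $L$.
Suppose that, along a subsequence, $j_n^{-1}(\xi_{L_n})$ converges to a point
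$\xi'$ different from $\xi=j^{-1}(\xi_L)$. Take a barrier $c$ in $L$ such that
the endpoints of $j^{-1}c$ separate $\xi$ from $\xi'$, and let $a$ and $c_n$ be
given by Lemma \ref{lem.barrier}. There are neighborhoods $V$ of $\xi$ and $V'$
of $\xi'$ in the closed disk which are separated by the closure of
$j_n^{-1}c_n$ for all large $n$. By definition of $\xi_L$, there is
$b\in V\cap\HH^2$ with $j(b)\prec j(a)$. By Lemma \ref{lem.push},
$j_n(b)\prec j_n(a)$ for large $n$. So the connected set
$j_n^{-1}L_n^-(j_n(a))$ meets $V$. It also meets $V'$, since it accumulates on
$j_n^{-1}(\xi_{L_n})$. But it is disjoint from $j_n^{-1}c_n$, a contradiction.

Now let $\xi'_L$ be any continuous $\Gamma^+$-equivariant choice of ideal
points. We claim that $\xi'=\xi$. The union of the leaves on which they agree
is closed and $\Gamma^+$-invariant, so by minimality it is empty or all of
$\mt$. If it were empty, the leafwise distance from a point of $L$ to the
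geodesic joining $\xi_L$ and $\xi'_L$ would define a continuous function on the
compact manifold $\mt/\Gamma^+$. This function is unbounded on every leaf,
which proves the claim. Since $\Gamma^+$ is normal, the claim applies to
$\xi'_L=\gamma\,\xi_{\gamma^{-1}L}$ for any $\gamma\in\Gamma$. So $\xi$ is
$\Gamma$-equivariant.

Finally, suppose that $\Phi$ has no closed orbits. Then $g$ acts freely on the
line of orbits of $A$, and $x\prec gx$. So for each $w\in A$ we have
$g^{-n}x\prec w\prec g^nx$ for all large $n$. Hence all the sets $A^-(w)$
accumulate on the repelling fixed point of $g$, and this point is $\xi_A$.
Likewise all the sets $\{p\in A:w\prec p\}$ accumulate on the attracting fixed
point. An element of $\Gamma\setminus\Gamma^+$ reverses the order and preserves
$\xi$. If there were one, $\xi_A$ would also be the only common accumulation
point of these last sets, and the two fixed points of $g$ would coincide. So
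$\Gamma^+=\Gamma$.
\end{proof}

\section{The Anosov flow}\label{s.anosov}

Let $\Psi$ be the flow which moves each point of a leaf $L$ at unit speed along
the geodesic towards $\xi_L$. By Proposition \ref{prop.point}, it is a
continuous flow, it is generated by a continuous vector field, and it descends
to $M$. We show that it is expansive.

\begin{lema}\label{lem.shadow}
For every $\rho>0$ there is $\eps>0$ with the following property. Let
$p\in\mt$, let $L$ be a leaf, and let $w_n\in L$ satisfy
$d(\Psi_n(p),w_n)<\eps$ for all integers $n\geq0$. Then $w_n\to\xi_L$.
Moreover, every $\Psi$-orbit $\alpha\subset L$ contains points $w'_n\to\xi_L$
with $d(\Psi_n(p),w'_n)<\rho$ for all large $n$.
\end{lema}

\begin{proof}
Fix $0<\eta<1/2$. By uniform continuity of $\Psi_1$ and (F1), if $\eps$ is
small then $\Psi_1(w_n)$ and $w_{n+1}$ are at distance less than $\eta$ in $L$.
Identify $L$ with the upper half plane so that $\xi_L=\infty$ and $\alpha$ is
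the imaginary axis, and write $w_n=a_n+ib_n$. Then $b_{n+1}\geq e^{1/2}b_n$ and
$|a_{n+1}-a_n|\leq2\eta\, b_{n+1}$. So $b_n\to\infty$, and
\[
\frac{|a_{n+1}|}{b_{n+1}}\leq e^{-1/2}\,\frac{|a_n|}{b_n}+2\eta .
\]
It follows that $w_n$ is eventually within leafwise distance $6\eta$ of
$w'_n=ib_n$. It remains to take $\eta$ and $\eps$ small compared to $\rho$.
\end{proof}

Take a leaf $A$ preserved by some $g\in\Gamma^+\setminus\{\mathrm{id}\}$. Then
$g$ fixes $\xi_A$. From now on we replace $g$ by its inverse, if necessary, so
that $\xi_A$ is its attracting fixed point. The axis $\alpha$ of $g$ is an
orbit of $\Psi$. Fix $x\in\alpha$.

\begin{lema}\label{lem.nomarker}
The pair $(A,g)$ does not carry a marker.
\end{lema}

\begin{proof}
Otherwise we construct marker rays using $\delta=[x,gx]\subset\alpha$. If
$\sigma$ is short enough, the forward $\Psi$-orbit of $x$ stays as close as we
want to each ray $r_z$. By Lemma \ref{lem.shadow} and equivariance, every
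marker ray in a leaf $L$ then ends at $\xi_L$. This contradicts Lemma
\ref{lem.dense}.
\end{proof}

\begin{prop}\label{prop.expansive}
The flow $\Psi$ is expansive.
\end{prop}

\begin{proof}
By Lemma \ref{lem.nomarker}, there is a transversal $\tau$ through $x$ as in
Lemma \ref{lem.germ}. Choose $\rho>0$ so that every leaf passing within
distance $\rho$ of the segment $[x,gx]$ meets $\tau$. Let $\eps$ be given by
Lemma \ref{lem.shadow}. We take it smaller than the injectivity radius of $M$
and the size of the foliation boxes. Two orbits which stay $\eps$-close in $M$
lift to orbits in $\mt$ with
\[
d(\Psi_s(p),\Psi_{\omega(s)}(q))<\eps\qquad\text{for all } s\in\RR,
\]
where $\omega$ is the reparametrization and $\omega(0)=0$.

Suppose that $p$ and $q$ lie in different leaves of $\wcF$. These leaves meet a
common transversal. By minimality, a translate of $A$ crosses this transversal
strictly between them, and so separates them in $\mt$. Applying a deck
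transformation, we assume that this translate is $A$. Then $\Psi_n(p)$ is
within distance $\eps$ of $A$ for all $n$. By Lemma \ref{lem.shadow}, the leaf
of $p$ passes within distance $\rho$ of $g^m[x,gx]$ for infinitely many
$m\geq0$. So it meets infinitely many of the $g^m\tau$, and it must be $A$.
This is a contradiction.

Hence $p$ and $q$ lie in one leaf. By (F1), the orbit of $p$ stays at bounded
leafwise distance from the orbit of $q$. Both are geodesics, so they coincide.
Thus $q=\Psi_s(p)$, and by (F1) again $|s|$ is as small as we want if $\eps$ is
small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo.converse}]
By Proposition \ref{prop.expansive} and Theorem \ref{teo.expansive}, $\Psi$ is
a topological Anosov flow. The orbits in a leaf of $\wcF$ are forward
asymptotic, so that leaf is contained in a weak stable leaf. Both are properly
embedded planes, so they are equal. Thus $\cF$ is the weak stable foliation of
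$\Psi$. Since $\cF$ is minimal, $\Psi$ is orbit equivalent to a smooth Anosov
flow. If $\Phi$ has no closed orbits, then $\Gamma^+=\Gamma$ by Proposition
\ref{prop.point}, which means that $\cF$ is orientable.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro.iff}]
The condition is necessary by Theorem \ref{teo.converse}. Conversely, an Anosov
flow with orientable weak stable foliation has orientable strong stable bundle.
A time change does not alter the weak stable foliation, so the horocycle flow
given by Theorem \ref{teo.horo} is tangent to it.
\end{proof}

\section{Further questions}\label{s.questions}

The flows of \S\ref{s.fibered} come from a Denjoy construction, and those of
\S\ref{s.horo} have the regularity of an Anosov splitting. Neither method gives
a smooth example.

\begin{question}
Does every product covered flow of class $C^2$, or $C^\infty$, on a closed
hyperbolic 3-manifold have a closed orbit?
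\end{question}

All our examples preserve a lamination by surfaces which comes from an Anosov
or pseudo-Anosov flow. Theorem \ref{teo.converse} explains this only in the
presence of a minimal invariant foliation.

\begin{question}
If $M$ carries a product covered flow without closed orbits, does it carry an
Anosov or pseudo-Anosov flow with orientable foliations?
\end{question}

\end{document}
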